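\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\sm}{\setminus}

\title{A short proof that subcubic graphs of large treewidth do not have the edge-Erd\H{o}s-P\'{o}sa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruhn and Steck that subcubic graphs of large treewidth do not have the edge-Erd\H{o}s-P\'{o}sa property. It lowers the required treewidth from $2500$ to $243$.
\end{abstract}

\section{Introduction}

By Menger's theorem, two vertices are either joined by $k$ edge-disjoint paths or separated by fewer than $k$ edges. For many other objects, such a duality survives in an approximate form. A class $\mathcal F$ of graphs has the \emph{edge-Erd\H{o}s-P\'{o}sa property} if there is a function $f$ such that, for all $k$, every graph contains either $k$ edge-disjoint subgraphs from $\mathcal F$ or a set of at most $f(k)$ edges that meets all its subgraphs from $\mathcal F$. Such an edge set is a \emph{hitting set}. We are concerned with the class $\mathcal F_H$ of \emph{$H$-expansions}, the graphs that have a fixed graph $H$ as a minor.

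The vertex version of the property holds for $\mathcal F_H$ exactly when $H$ is planar~\cite{RS86}. The edge version also fails for every non-planar $H$~\cite{RT17}, but here planarity is not enough. The property holds for long cycles~\cite{BHJ19} and for $K_4$~\cite{BH21}. It fails for long ladders and subcubic trees of large pathwidth~\cite{BHJ21}, and for walls of size at least $6\times4$~\cite{BSwalls}. Bruhn and Steck~\cite{BS23} proved that it fails for all subcubic graphs of treewidth at least $2500$. We give a simpler proof of their theorem, with a smaller bound.

\begin{theo}\label{thm:main}
If $H$ is a subcubic graph of treewidth at least $243$, then $\mathcal F_H$ does not have the edge-Erd\H{o}s-P\'{o}sa property.
\end{theo}

A wall of size $250\times250$ has the $250\times250$ grid as a minor, and hence treewidth at least $250$. So the second form of the result in~\cite{BS23} follows as well.

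\begin{theo}\label{thm:wall}
If a subcubic graph $H$ contains a wall of size $250\times250$, then $\mathcal F_H$ does not have the edge-Erd\H{o}s-P\'{o}sa property.
\end{theo}

Our gadget is a slight variant of the one of Bruhn, Heinlein and Joos~\cite{BHJ21}. The plan of the proof is that of~\cite{BS23}: replace two distant edges of $H$ by the gadget, show that it holds few of the relevant branch vertices, count these vertices, and use planarity to force a linkage. Much of the work in~\cite{BS23} goes into tracking the vertices that send $3$-fans to walls, and into rebuilding a wall inside an unknown subdivision of $H$.

Two changes remove this work. First, we count in a largest $3$-connected cubic topological minor of $H$ of large treewidth. There, a vertex that remains a branch vertex keeps all its edges, so nothing has to be rebuilt. Second, we use planarity through a parity argument, which rests on the classical fact that induced non-separating cycles bound faces (see Tutte~\cite{Tutte63}). The proof needs neither walls nor a grid theorem.

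\section{Construction}\label{sec:construction}

Graphs are finite and simple; for standard facts see~\cite{Diestel}. Recall that a cubic graph is $3$-connected if and only if it is $3$-edge-connected, and that for subcubic $H$ a graph is an $H$-expansion if and only if it contains a subdivision of $H$. An edge \emph{leaves} a subgraph if exactly one of its endvertices lies in the subgraph.

Let $r$ be a positive integer. The gadget $W$ of size $r$ is built as follows (see Figure~\ref{fig:gadget}).
\begin{itemize}
\item For $j=1,\ldots,r$, the \emph{cell} $W_j$ consists of a path $P_j=u^j_1\ldots u^j_{2r}$, two further vertices $x_j,y_j$, the edge $x_jy_j$, and the edges $x_ju^j_{2i-1}$ and $y_ju^j_{2i}$ for $i=1,\ldots,r$.
\item Take the disjoint union of the cells and add the edges $y_jx_{j+1}$ for $j<r$. Add two vertices $a^*,b^*$ and, for every $j$, the edges $a^*u^j_1$ and $b^*u^j_{2r}$.
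\end{itemize}
Contracting the edges $y_jx_{j+1}$ gives the condensed wall of~\cite{BHJ21}, called the Heinlein wall in~\cite{BS23}. We put $c^*=x_1$ and $d^*=y_r$. A \emph{cell edge} is an edge of some $W_j$, and a \emph{linkage} is the disjoint union of an $a^*$--$b^*$~path and a $c^*$--$d^*$~path in $W$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.7mm}]
\node[vx,label=above:$a^*$] (a) at (6,2) {};
\node[vx,label=below:$b^*$] (b) at (6,-2) {};
\foreach \j in {1,2,3}{
  \node[vx] (x\j) at (3*\j-1,0) {};
  \node[vx] (y\j) at (3*\j+1,0) {};
  \foreach \i in {1,...,6}{\node[vx] (u\j\i) at (3*\j,1.4-0.4*\i) {};}
  \draw[thick] (u\j1)--(u\j2)--(u\j3)--(u\j4)--(u\j5)--(u\j6);
  \foreach \i in {1,3,5}{\draw[thick] (x\j)--(u\j\i);}
  \foreach \i in {2,4,6}{\draw[thick] (y\j)--(u\j\i);}
  \draw[thick] (x\j)--(y\j);
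  \draw[gray] (a)--(u\j1) (b)--(u\j6);
}
\draw[gray] (y1)--(x2) (y2)--(x3);
\node[left] at (x1.west) {$c^*=x_1$};
\node[right] at (y3.east) {$y_3=d^*$};
\end{tikzpicture}
\caption{The gadget of size $3$, with cell edges in black.}\label{fig:gadget}
\end{figure}

The following two observations are from~\cite{BHJ21}. We repeat the argument for our variant.

\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{enumerate}[\rm (i)]
\item If $U$ is a set of fewer than $r$ cell edges, then $W-U$ contains a linkage.
\item Any two linkages have a cell edge in common.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some cell $W_j$ has no edge in $U$. In it we use $a^*P_jb^*$ and the edge $x_jy_j$. We cross every other cell $W_\ell$ along one of the $r$ edge-disjoint paths $x_\ell u^\ell_{2i-1}u^\ell_{2i}y_\ell$ that avoids $U$.

(ii) The $c^*$--$d^*$~path of a linkage avoids $a^*$ and $b^*$, so it contains an $x_j$--$y_j$~path in $W_j$ for every $j$. The $a^*$--$b^*$~path is therefore $a^*P_jb^*$ for some $j$, and then the $c^*$--$d^*$~path uses $x_jy_j$. The edges in $E(P_j)\cup\{x_jy_j\}$ separate $x_j$ from $y_j$ in $W_j$, so every linkage uses one of them.
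\end{proof}

To \emph{insert} $W$ into a graph at two disjoint edges $ab$ and $cd$, we delete these edges, add $W$, and add the four \emph{legs} $aa^*,bb^*,cc^*,dd^*$. The old vertices keep their degrees. Exactly four edges then leave each cell $W_j$: one at $x_j$, one at $y_j$, one to $a^*$ and one to $b^*$.

We will choose the two edges with the help of the usual \emph{layers} $L_0,L_1,\ldots$ of a plane graph. Here $L_i$ is the set of vertices on the outer face once $L_0,\ldots,L_{i-1}$ have been deleted. When a layer is deleted, all faces incident with it become part of the outer face. Hence
\begin{equation}\label{eq:layers}
\text{\em two vertices on a common face lie in equal or consecutive layers.}
\end{equation}
If $L_k=\emptyset$, the graph is called \emph{$k$-outerplanar}.

\begin{theo}[Bodlaender~\cite{Bod98}]\label{thm:outer}
Every $k$-outerplanar graph has treewidth at most $3k-1$.
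\end{theo}

\section{Results for large treewidth}\label{sec:results}

Let $H$ be a subcubic graph of treewidth at least $243$. For every non-planar graph $H$, the class $\mathcal F_H$ fails to have the edge-Erd\H{o}s-P\'{o}sa property~\cite[Section~5]{RT17}. So, as in~\cite{BS23}, we assume that $H$ is planar. Given $r$, we construct a graph $Z$ that has neither two edge-disjoint subdivisions of $H$ nor a hitting set of fewer than $r$ edges. As $r$ is arbitrary, no value $f(2)$ can then exist.

We begin by finding the part of $H$ in which we will count.

\begin{lemma}\label{lem:core}
The graph $H$ contains a subdivision $K_0$ of a $3$-connected cubic graph $K$ of treewidth at least $243$ such that, with $V(K)$ viewed as the set of branch vertices of $K_0$, no component of $H-V(K)$ meets two subdivided edges of $K_0$.
\end{lemma}
\begin{proof}
Let $X$ be a topological minor of $H$ of treewidth at least $243$ with as few vertices as possible. Treewidth is attained on a block, so $X$ is $2$-connected. If two vertices $u,v$ separated $X$ into sides $X_1,X_2$, then $X_1+uv$ and $X_2+uv$ would be smaller topological minors of $H$, and one of them would have treewidth at least $243$. Thus $X$ is $3$-connected, and hence cubic.

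We may therefore choose $K$ as a $3$-connected cubic topological minor of $H$ of treewidth at least $243$ with as many vertices as possible. Let $K_0\subseteq H$ be a subdivision of $K$. Suppose that a component of $H-V(K)$ meets two subdivided edges. Then it contains a path between interior vertices of two distinct subdivided edges that is otherwise disjoint from $K_0$. So $H$ contains a subdivision of a cubic graph $K'$ that arises from $K$ by subdividing two edges and joining the two new vertices. A cut of $K'$ that separates two old vertices has at least three edges, as in $K$, and the other cuts have three or four edges. Hence $K'$ is $3$-connected, contrary to the choice of $K$.
\end{proof}

Call the components of $H-V(K)$ \emph{pieces}. As $H$ is subcubic, all its edges at $V(K)$ lie in $K_0$. So either no edge leaves a piece, or the piece contains the interior of one subdivided edge and exactly the first and last edge of this path leave it.

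Fix a plane drawing of $K$, with layers $L_0,L_1,\ldots$. Since $3\cdot81-1<243$, Theorem~\ref{thm:outer} shows that $L_{81}\neq\emptyset$. Choose edges $ab$ and $cd$ of $K$ with $a,b\in L_0$ and $c\in L_{81}$. By~\eqref{eq:layers}, the layer of $d$ has index at least $80$. Let $ab'$ and $cd'$ be the first edges of the subdivided edges of $K_0$ from $a$ to $b$ and from $c$ to $d$. With $W$ the gadget of size $r$, we define three graphs:
\begin{itemize}
\item $K^+$ arises from $K$ by inserting $W$ at $ab$ and $cd$;
\item $G$ arises from $H$ by inserting $W$ at $ab'$ and $cd'$; and
\item $Z$ arises from $G$ by replacing every edge that is not a cell edge by $r$ internally disjoint paths of length~$2$.
\end{itemize}
Thus $V(K)\subseteq V(H)\subseteq V(G)\subseteq V(Z)$. In $G$, each piece is still left by zero or two edges. We recover $K^+$ from $G$ by deleting the pieces of the first kind and replacing each piece of the second kind, together with its two edges, by a single edge.

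\begin{lemma}\label{lem:hitting}
If $U\subseteq E(Z)$ and $|U|<r$, then $Z-U$ contains a subdivision of $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}\,(i), some linkage has no cell edge in $U$. Together with the legs and $H-\{ab',cd'\}$ it forms a subdivision of $H$ in $G$. Replace each of its edges that is not a cell edge by one of the $r$ corresponding paths that avoids $U$.
\end{proof}

It remains to prove the following.

\begin{lemma}\label{lem:main}
Every subdivision of $H$ in $Z$ contains all cell edges of some linkage.
\end{lemma}

Indeed, by Lemma~\ref{lem:gadget}\,(ii) any two subdivisions of $H$ in $Z$ then share an edge, and Theorem~\ref{thm:main} follows.

We first study subdivisions of $K$ in $K^+$. Such a subdivision has $|V(K)|>243$ branch vertices, and any two of them are joined in it by three internally disjoint paths. The next count is a version of one in~\cite{BS23}.

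\begin{lemma}\label{lem:few}
A subdivision $T$ of $K$ in $K^+$ has at most $38$ branch vertices in $W$.
\end{lemma}
\begin{proof}
The vertices of $P_j$ have degree~$3$ in $K^+$, so every branch vertex on $P_j$ is adjacent in $T$ to $x_j$ or $y_j$. As $T$ is subcubic, $W_j$ contains at most $2+6=8$ branch vertices. It contains at most $2+4=6$ if $T$ uses the two edges that leave $W_j$ at $x_j$ and $y_j$.

Let $s_j$ be the number of edges of $T$ between $W_j$ and $\{a^*,b^*\}$. Suppose that $W_j$ contains a branch vertex. There is another one outside $W_j$, so $T$ uses at least three of the four edges leaving $W_j$. Thus either $s_j=2$, or $s_j=1$ and $T$ uses the edges leaving at $x_j$ and $y_j$. In both cases $W_j$ contains at most $6s_j$ branch vertices. Since $\sum_j s_j\leq6$, the cells contain at most $36$ branch vertices, and $a^*,b^*$ add at most two.
\end{proof}

For $i\geq1$, the \emph{$i$th band} is the subgraph of $K$ induced by $L_{i-1}\cup L_i\cup L_{i+1}\cup L_{i+2}$. Let $F_i$ be the set of edges of $K$ between $L_i$ and $L_{i+1}$. By~\eqref{eq:layers}, this is the cut between $L_0\cup\ldots\cup L_i$ and the rest of $K$. Planarity enters through the next lemma.

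\begin{lemma}\label{lem:parity}
Let $T$ be a $2$-connected planar subcubic graph that contains all edges of the $i$th band. Then every cycle of $T$ has an even number of edges in $F_i$.
\end{lemma}
\begin{proof}
Fix a plane drawing of $T$. Let $C$ be a facial cycle of $K$ with an edge in $F_i$. We show that $C$ is also a facial cycle of $T$.

By~\eqref{eq:layers} we have $V(C)\subseteq L_i\cup L_{i+1}$, and every facial cycle of $K$ that meets $C$ lies in the band, and hence in $T$. Each edge $uv$ of $C$ lies on a second facial cycle $C_{uv}$ of $K$. As $K$ is cubic and $3$-connected, $C_{uv}$ meets $C$ only in the edge $uv$ and its endvertices. So every vertex $v$ of $C$ has its third neighbour $v'$ outside $C$, and $C_{uv}-\{u,v\}$ is a $u'$--$v'$~path in $T-V(C)$. Going around $C$, we see that all the vertices $v'$ lie in one component of $T-V(C)$. As $T$ is subcubic, it has no edges at $V(C)$ besides those of $C$ and the edges $vv'$. Hence $C$ has no chord in $T$, and $T-V(C)$ is connected. One side of $C$ in the drawing of $T$ is therefore empty, as claimed.

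Consequently, the two facial cycles of $K$ through an edge of $F_i$ are also the two facial cycles of $T$ through that edge. So every facial cycle of $T$ either avoids $F_i$ or is a cycle of $K$. In both cases it has an even number of edges in the cut $F_i$. Every cycle of $T$ is a sum modulo~$2$ of facial cycles, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:linkage}
Every subdivision $T$ of $K$ in $K^+$ contains a linkage.
\end{lemma}
\begin{proof}
Let $D$ be the set of vertices in $V(K)$ that are not branch vertices of $T$. Since $T$ has $|V(K)|$ branch vertices, exactly $|D|$ of them lie in $W$. Thus $|D|\leq38$ by Lemma~\ref{lem:few}. The vertices in $V(K)$ have degree~$3$ in $K^+$, so
\begin{equation}\label{eq:intact}
\text{\em $T$ contains every edge of $K^+$ with an endvertex in $V(K)\sm D$.}
\end{equation}

The twenty bands with $i=2,6,\ldots,78$ are disjoint and contain neither $a$ nor $c$. One of them, say the $i$th, has at most one vertex in $D$. By~\eqref{eq:intact} all its edges lie in $T$, and so Lemma~\ref{lem:parity} applies. We deduce:
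\begin{equation}\label{eq:cycle}
\begin{minipage}[c]{0.8\textwidth}\em
no cycle of $T$ uses exactly one of the legs $aa^*,bb^*$ and exactly one of the legs $cc^*,dd^*$.
\end{minipage}
\end{equation}
Indeed, such a cycle would consist of two legs, a path in $W$, and a path in $K$ from $\{a,b\}$ to $\{c,d\}$. The last path has an odd number of edges in $F_i$, as this cut separates $\{a,b\}$ from $\{c,d\}$.

Suppose that $T$ has a branch vertex in $W$. By Lemma~\ref{lem:few} it also has one outside $W$, and the two are joined by three internally disjoint paths in $T$. Each of these paths uses an odd number of the four legs, so each uses exactly one. Two of the paths then form a cycle that contradicts~\eqref{eq:cycle}.

Hence no branch vertex lies in $W$, and $D=\emptyset$. By~\eqref{eq:intact}, $T$ contains $K-\{ab,cd\}$ and all four legs. In $T\cap W$, the vertices $a^*,b^*,c^*,d^*$ thus have degree~$1$ and all others have degree~$2$, so two disjoint paths pair up these four vertices. If one of the paths joined $\{a^*,b^*\}$ to $\{c^*,d^*\}$, we could close it through the connected graph $K-\{ab,cd\}$ to a cycle that contradicts~\eqref{eq:cycle}. So the two paths form a linkage.
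\end{proof}

The pieces of $H$ may contain further subdivisions of $K$. One more count deals with these and finishes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $S$ be a subdivision of $H$ in $Z$. For a graph $X$, let $B(X)$ be the set of vertices that are a branch vertex of some subdivision of $K$ in $X$. As $K$ is cubic, subdividing edges of $X$ does not change this set. Hence $|B(S)|=|B(H)|>|B(H)\sm V(K)|$. So there is a subdivision $T\subseteq S$ of $K$ with a branch vertex
\begin{equation}\label{eq:v}
v\notin B(H)\sm V(K).
\end{equation}

Every cycle of $T$ has at least three branch vertices, so $T$ uses at most one of the $r$ paths that replace an edge of $G$. Turning these paths back into edges, we obtain a subdivision $T'$ of $K$ in $G$ with the same branch vertices and the same cell edges as $T$.

Suppose that a piece $J$ contains a branch vertex of $T'$. At most two edges of $G$ leave $J$, so $J$ contains all branch vertices of $T'$. Then $T'$ lies in $J$, except possibly for a subpath of one subdivided edge that begins and ends with the two edges leaving $J$. Since $K$ has no bridge, we can replace this subpath by a path in $K_0$ with the same endvertices and with its interior outside $J$. We obtain a subdivision of $K$ in $H$ with the same branch vertices. Thus $v\in B(H)\cap V(J)$, contrary to~\eqref{eq:v}.

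So no piece contains a branch vertex of $T'$, and $T'$ either avoids a piece or passes through it along a single path. Replacing these paths by the corresponding edges of $K^+$ gives a subdivision of $K$ in $K^+$ with the same edges in $W$. By Lemma~\ref{lem:linkage} it contains a linkage. The cell edges of this linkage lie in $T$, and hence in $S$.
\end{proof}

\end{document}
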